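\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{Theo}{\bf THEOREM}
\newtheorem{Lem}{\bf LEMMA}

\theoremstyle{definition}
\newtheorem*{Def}{\bf DEFINITION}

\theoremstyle{remark}
\newtheorem*{Rem}{\bf Remark}

\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bfseries HKT Potentials by Averaging\\
over the Unit Quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Banos and Swann that HKT metrics
  have local potentials, using the Dolbeault lemma with parameters and one
  integration over the three-sphere.
\end{abstract}

\section*{Introduction}

Let $M$ be a hypercomplex manifold, so that $M$ carries integrable complex
structures $I$, $J$, $K$ with $IJ=-JI=K$. Let $g$ be a metric, of any
signature, which is invariant under all three, and put
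$F_I=g(I\cdot,\cdot)$, and likewise for $J$ and $K$. One calls $g$
hyper-K\"ahler with torsion, or HKT, when
\begin{equation}\label{HKT}
  IdF_I=JdF_J=KdF_K.
\end{equation}

This geometry comes from the work of Howe and Papadopoulos \cite{HP} on
sigma models. Its analogue of the K\"ahler potential is due to Grantcharov
and Poon \cite{GP}. Local potentials were shown to exist by Michelson and
Strominger \cite{MS} when the hypercomplex structure is flat, and by Banos
and Swann \cite{BS} in general.

The proof in \cite{BS} first expresses \eqref{HKT} as closedness in
Salamon's complex, and lifts $F_I$ to a $(0,2)$-form on the twistor space.
It then appeals to a pseudoconvexity argument, following Mamone Capria and
Salamon \cite{MCS}, for the vanishing of $H^2(\mathcal{O})$ near a whole
twistor line. The resulting primitive is normalised and brought back down to
$M$, where the $dd_I$-lemma produces the potential. We know of no other
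proof of the general case. In particular, the local
$\partial\partial_J$-lemma of Alesker and Verbitsky \cite{AV} is deduced
from \cite{BS}.

The point of this note is that \emph{one need not solve anything
holomorphically in the twistor parameter}. We solve a Dolbeault equation for
each complex structure and patch the solutions with a partition of unity on
the sphere of unit quaternions. The failure of the result to be holomorphic
in the parameter is measured by a function, and the mean value of this
function gives the potential. The cohomology of the twistor space, the
vanishing theorem, Salamon's complex and the $dd_I$-lemma all drop out. We
use only the Obata connection, the Newlander--Nirenberg theorem with
parameters and the Cauchy kernel.

Several ingredients are borrowed. Using all the complex structures at once
is the idea of \cite{BS}. Lemmas \ref{closed} and \ref{real} are essentially
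in \cite{GP}, and the operator $\partial_J$ and its combinations with
$\partial$ are studied by Verbitsky \cite{V1,V2}; we reprove what we need.
Solving fibrewise, differentiating along the sphere and integrating is the
pattern of the Penrose transform in Dolbeault form, see \cite{W}. Our vector
field $L$ and the integral over $S^3$ are the harmonic derivative and
integral of \cite{GIOS}, which are used in \cite{DI,FIS} to build HKT
metrics from prepotentials. What we add is the proof of Lemma \ref{key}, in
which the single identity \eqref{main} takes the place of the vanishing
theorem.

\section{HKT metrics and a pencil of differentials}

Everything below is smooth. Forms are complex-valued, and their types refer
to $I$ unless another structure is named. We write $\nabla$ for the Obata
connection \cite{O}, the torsion-free connection with
$\nabla I=\nabla J=\nabla K=0$.

\subsection{Quaternions and exterior forms}

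Let $S^3$ be the group of unit quaternions $q=q_0+q_1I+q_2J+q_3K$. It acts
on forms by
\begin{equation*}
  (q\omega)(X_1,\dots,X_k)=\omega(\bar qX_1,\dots,\bar qX_k).
\end{equation*}
This action respects wedge products and commutes with $\nabla$, and on
$1$-forms it is linear in $q$. The element $I$ preserves types, while $J$
and $K$ exchange the types $(k,l)$ and $(l,k)$.

Put $d_q=q\,d\,q^{-1}$. For $q=I,J,K$ these are the operators of
\cite{GP,BS}. If $e_a$ is a local frame with dual frame $e^a$, then
$d=\sum e^a\wedge\nabla_{e_a}$, and so
\begin{equation}\label{dq}
  d_q=\sum_a(qe^a)\wedge\nabla_{e_a}=q_0d+q_1d_I+q_2d_J+q_3d_K.
\end{equation}
As $d_q^2=0$ for every $q$, the operators $d$, $d_I$, $d_J$, $d_K$ have
square zero and anticommute. The same is then true of
\begin{equation*}
  \partial=\tfrac12(d+id_I)
  \qquad\text{and}\qquad
  \partial_J=J\bar\partial J^{-1}=\tfrac12(d_J+id_K),
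\end{equation*}
both of which send $(k,0)$-forms to $(k+1,0)$-forms.

\subsection{The pencil}

Identify $S^3$ with the unit sphere in $\mathbb{C}^2$ by $s=q_0-iq_1$ and
$t=q_2-iq_3$, and set
\begin{equation*}
  \delta=s\partial+t\partial_J.
\end{equation*}
The almost complex structure $I_q=q^{-1}Iq$ is parallel for $\nabla$, hence
integrable, and its $\partial$-operator is $\frac12(d+id_{I_q})$. By
\eqref{dq},
\begin{equation}\label{conj}
  q\circ\tfrac12(d+id_{I_q})\circ q^{-1}=\tfrac12(d_q+id_{Iq})=\delta.
\end{equation}
Moreover $q$ maps the $(k,0)$-forms of $I_q$ onto those of $I$. For each
$q$, therefore, $\delta$ is just the $\partial$-operator of $I_q$, moved to
bundles that do not depend on $q$.

\subsection{The Dolbeault lemma with parameters}

We recall a classical result (\cite{NN,N}; see also \cite{G}).

\begin{Theo}[Newlander, Nirenberg]
  Let $I_q$ be integrable almost complex structures on a manifold $M^{2m}$,
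  depending smoothly on a point $q$ of a manifold $P$. Near any point of
  $M\times P$ there is a smooth map $z$ to $\mathbb{C}^m$ such that each
  $z(\cdot,q)$ is a holomorphic chart for $I_q$.
\end{Theo}

\begin{Rem}
  In our case one also gets such charts by restricting local holomorphic
  coordinates of the twistor space $M\times S^2$ to the copies of $M$. This
  input is thus already contained in the starting point of \cite{BS}, namely
  that the twistor space is a complex manifold.
\end{Rem}

Fix $x\in M$. By a \emph{family} of forms we mean forms $\eta_q$,
$q\in S^3$, defined on a common neighbourhood $U$ of $x$ and smooth on
$U\times S^3$. We allow $U$ to shrink.

\begin{Lem}\label{dolb}
  If $\eta$ is a family of $(k,0)$-forms with $k\geqslant1$ and
  $\delta\eta=0$, then $\eta=\delta\xi$ for some family $\xi$ of
  $(k-1,0)$-forms.
\end{Lem}

\begin{proof}
  It is enough to find $\xi$ near each point of $\{x\}\times S^3$. Indeed,
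  by compactness we then have solutions $\xi_\nu$ on finitely many products
  $U_\nu\times V_\nu$, where $x\in U_\nu$ and the $V_\nu$ cover $S^3$. Let
  $\rho_\nu$ be a partition of unity on $S^3$ subordinate to this cover.
  Since $\delta$ does not differentiate in $q$, the sum
  $\sum\rho_\nu\xi_\nu$ is a solution on $(\bigcap U_\nu)\times S^3$.

  By \eqref{conj} and the charts above, the local problem is to solve
  $\partial\xi=\eta$ near the centre of a polydisc in $\mathbb{C}^m$, for a
  $\partial$-closed $(k,0)$-form $\eta$ depending smoothly on $q$. The usual
  proof of the Dolbeault lemma \cite[Theorem 2.3.3]{H} does this. Suppose
  that $\eta=dz_j\wedge\beta+\gamma$, where $\beta$ and $\gamma$ involve
  only $dz_1,\dots,dz_{j-1}$. Since $\partial\eta=0$, the coefficients of
  $\beta$ are killed by $\partial/\partial z_l$ for $l>j$. Cut them off in
  the variable $z_j$ and convolve in that variable with $1/(\pi\bar z_j)$.
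  This gives a form $B$, smooth in $(z,q)$, such that $\eta-\partial B$
  involves only $dz_1,\dots,dz_{j-1}$ on a smaller polydisc. Doing this for
  $j=m,\dots,1$ reduces $\eta$ to zero.
\end{proof}

\subsection{The $(2,0)$-form of an HKT metric}

Put $\Omega=F_J+iF_K$. One has $\Omega(IX,Y)=i\Omega(X,Y)$, so $\Omega$ is
of type $(2,0)$.

\begin{Lem}\label{closed}
  If $g$ is HKT, then $\partial\Omega=\partial_J\Omega=0$.
\end{Lem}

\begin{proof}
  The form $F_I$ is of type $(1,1)$, so $dF_I$ is of type $(2,1)+(1,2)$. By
  \eqref{HKT}, so are $dF_J=J^{-1}IdF_I$ and $dF_K=K^{-1}IdF_I$. Hence
  $\partial\Omega=(d\Omega)^{3,0}=0$. As $J^{-1}\Omega=\overline\Omega$, we
  also have $\partial_J\Omega=J\,\overline{\partial\Omega}=0$.
\end{proof}

\section{HKT potentials}

\begin{Def}[Grantcharov, Poon]
  An \emph{HKT potential} for $g$ on an open set is a real function $\mu$
  there which satisfies
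  \begin{equation}\label{pot}
    F_I=\tfrac12(dd_I+d_Jd_K)\mu
  \end{equation}
  and the two equations obtained by permuting $I$, $J$, $K$ cyclically.
\end{Def}

\subsection{Complex potentials}

These three equations follow from one, in which the unknown need not be
real.

\begin{Lem}\label{real}
  If $\Omega=2\partial\partial_Ju$ for a complex function $u$, then $\re u$
  is an HKT potential for $g$.
\end{Lem}

\begin{proof}
  The Hessian $H=\nabla du$ is symmetric. Hence
  \begin{equation*}
    h(X,Y)=\tfrac12\big(H(X,Y)+H(IX,IY)+H(JX,JY)+H(KX,KY)\big)
  \end{equation*}
  is symmetric and invariant under $I$, $J$ and $K$. From \eqref{dq},
  \begin{align*}
    dd_Iu(X,Y)&=H(IX,Y)-H(X,IY),\\
    d_Jd_Ku(X,Y)&=H(JX,KY)-H(KX,JY).
  \end{align*}
  Thus $\frac12(dd_I+d_Jd_K)u=h(I\cdot,\cdot)$, and cyclically. The
  hypothesis now reads
  \begin{equation*}
    \Omega=\tfrac12(dd_J+d_Kd_I)u+\tfrac i2(dd_K+d_Id_J)u
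    =h(J\cdot,\cdot)+ih(K\cdot,\cdot).
  \end{equation*}
  Evaluating on $(X,JX)$ gives $g(X,X)=h(X,X)$, so $g=h$. Therefore $u$
  satisfies \eqref{pot} and its cyclic permutations. These equations are
  real, so $\re u$ satisfies them too.
\end{proof}

\subsection{The local $\partial\partial_J$-lemma}

\begin{Lem}\label{key}
  Let $\Omega$ be any $(2,0)$-form with
  $\partial\Omega=\partial_J\Omega=0$. Then near each point $x$ there is a
  complex function $v$ with $\Omega=\partial\partial_Jv$.
\end{Lem}

\begin{proof}
  Consider the vector field and the operator
  \begin{equation*}
    L=t\frac{\partial}{\partial\bar s}-s\frac{\partial}{\partial\bar t},
    \qquad
    \delta'=\bar s\,\partial_J-\bar t\,\partial.
  \end{equation*}
  The real and imaginary parts of $L$ are linear vector fields on
  $\mathbb{C}^2$ which kill $|s|^2+|t|^2$, so they generate rotations. Hence
  $L$ is tangent to $S^3$, and $L\varphi$ has mean value zero for every
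  function $\varphi$ on $S^3$. Let $L$ act on families of forms by
  differentiating in the parameter. It preserves types and commutes with
  $\partial$ and $\partial_J$. Since $Ls=Lt=0$, $L\bar s=t$, $L\bar t=-s$
  and $|s|^2+|t|^2=1$, we have
  \begin{equation*}
    L\delta=\delta L,\qquad
    L\delta'=\delta+\delta'L,\qquad
    \delta'\delta=-\partial\partial_J.
  \end{equation*}

  Regard $\Omega$ as a constant family. As $\delta\Omega=0$, Lemma
  \ref{dolb} gives a family $\alpha$ of $(1,0)$-forms with
  $\delta\alpha=\Omega$. Then $\delta L\alpha=L\Omega=0$, so the same lemma
  gives a family $f$ of functions with $L\alpha=\delta f$. Now
  \begin{equation}\label{main}
    L(\delta'\alpha)=\delta\alpha+\delta'\delta f
    =\Omega-\partial\partial_Jf.
  \end{equation}
  Take the mean value over $S^3$. The left-hand side gives zero, so
  $\Omega=\partial\partial_Jv$, where $v$ is the mean value of $f$.
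\end{proof}

\begin{Theo}[Banos, Swann]
  Let $g$ be an HKT metric, of any signature, on a hypercomplex manifold
  $M$. Every point of $M$ has a neighbourhood on which $g$ has an HKT
  potential.
\end{Theo}

\begin{proof}
  By Lemmas \ref{closed} and \ref{key}, we can write
  $F_J+iF_K=\partial\partial_Jv$ near the point. By Lemma \ref{real},
  $\mu=\frac12\re v$ is an HKT potential.
\end{proof}

\begin{Rem}
  The proof of Lemma \ref{key} applies unchanged in each degree
  $k\geqslant2$: a $(k,0)$-form killed by $\partial$ and $\partial_J$ is
  locally $\partial\partial_J$ of a $(k-2,0)$-form.
\end{Rem}

\begin{thebibliography}{GIOS}

\bibitem[AV]{AV} S. Alesker, M. Verbitsky: \emph{Plurisubharmonic functions
  on hypercomplex manifolds and HKT-geometry}, J. Geom. Anal. 16 (2006),
  p.~375--399

\bibitem[BS]{BS} B. Banos, A. Swann: \emph{Potentials for hyper-K\"ahler
  metrics with torsion}, Classical Quantum Gravity 21 (2004),
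  p.~3127--3135, arXiv:math/0402366

\bibitem[DI]{DI} F. Delduc, E. Ivanov: \emph{$N=4$ mechanics of general
  $(4,4,0)$ multiplets}, Nuclear Phys. B 855 (2012), p.~815--853

\bibitem[FIS]{FIS} S. Fedoruk, E. Ivanov, A. Smilga: \emph{Generic HKT
  geometries in the harmonic superspace approach}, J. Math. Phys. 59 (2018),
  083501

\bibitem[G]{G} X. Gong: \emph{A Frobenius--Nirenberg theorem with
  parameter}, J. Reine Angew. Math. 759 (2020), p.~101--159

\bibitem[GIOS]{GIOS} A. Galperin, E. Ivanov, V. Ogievetsky, E. Sokatchev:
  \emph{Harmonic superspace}, Cambridge University Press, 2001

\bibitem[GP]{GP} G. Grantcharov, Y.S. Poon: \emph{Geometry of
  hyper-K\"ahler connections with torsion}, Comm. Math. Phys. 213 (2000),
  p.~19--37

\bibitem[H]{H} L. H\"ormander: \emph{An introduction to complex analysis in
  several variables}, Third Edition, North-Holland, Amsterdam, 1990

\bibitem[HP]{HP} P.S. Howe, G. Papadopoulos: \emph{Twistor spaces for
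  hyper-K\"ahler manifolds with torsion}, Phys. Lett. B 379 (1996),
  p.~80--86

\bibitem[MCS]{MCS} M. Mamone Capria, S.M. Salamon: \emph{Yang--Mills fields
  on quaternionic spaces}, Nonlinearity 1 (1988), p.~517--530

\bibitem[MS]{MS} J. Michelson, A. Strominger: \emph{The geometry of (super)
  conformal quantum mechanics}, Comm. Math. Phys. 213 (2000), p.~1--17

\bibitem[N]{N} L. Nirenberg: \emph{A complex Frobenius theorem}, Seminars on
  Analytic Functions I, Institute for Advanced Study, Princeton, 1957,
  p.~172--189

\bibitem[NN]{NN} A. Newlander, L. Nirenberg: \emph{Complex analytic
  coordinates in almost complex manifolds}, Ann. of Math. 65 (1957),
  p.~391--404

\bibitem[O]{O} M. Obata: \emph{Affine connections on manifolds with almost
  complex, quaternion or Hermitian structure}, Japan. J. Math. 26 (1956),
  p.~43--77

\bibitem[V1]{V1} M. Verbitsky: \emph{HyperK\"ahler manifolds with torsion,
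  supersymmetry and Hodge theory}, Asian J. Math. 6 (2002), p.~679--712

\bibitem[V2]{V2} M. Verbitsky: \emph{Quaternionic Dolbeault complex and
  vanishing theorems on hyperk\"ahler manifolds}, Compos. Math. 143 (2007),
  p.~1576--1592

\bibitem[W]{W} N.M.J. Woodhouse: \emph{Real methods in twistor theory},
  Classical Quantum Gravity 2 (1985), p.~257--291

\end{thebibliography}
\end{document}
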